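\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\title{A Classification Theorem for Rewriting Rules of\\ Parikh Matrices and Binomial Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfr}{\mathbf{r}}
\newcommand{\bfh}{\mathbf{h}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\maketitle

\begin{abstract}
We show that on three or more letters no finite set of rewriting rules generates the relation of having the same Parikh matrix, even if the rules may contain word variables and arbitrary side conditions. For $k$-binomial equivalence on $s\ge2$ letters, such a set exists exactly when $k=1$ or $k=s=2$. This answers a question of Lejeune, Rigo and Rosenfeld. Words of length $n$ with the same Parikh matrix are nevertheless connected by moves that permute $O(\log n)$ factors. We also prove that recognizing $4\times4$ Parikh matrices is NP-complete.
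\end{abstract}

\section{Introduction}

Let $\Sigma=\{a_1<\cdots<a_s\}$ be an alphabet with $s\ge2$, whose first letters we call $a,b,c$. For words $w$ and $u$, let $|w|_u$ be the number of occurrences of $u$ as a subsequence of $w$. The numbers $|w|_{a_i}$ form the \emph{Parikh vector} of $w$. The \emph{Parikh matrix} of $w$ is the upper unitriangular matrix of size $s+1$ whose $(i,j+1)$ entry is $|w|_{a_ia_{i+1}\cdots a_j}$ \cite{MSSY}. On three letters it is
$$\begin{pmatrix}1&|w|_a&|w|_{ab}&|w|_{abc}\\0&1&|w|_b&|w|_{bc}\\0&0&1&|w|_c\\0&0&0&1\end{pmatrix}.$$
Two words are \emph{$M$-equivalent} if they have the same Parikh matrix. They are \emph{$k$-binomially equivalent}, written $w\sim_kw'$, if $|w|_u=|w'|_u$ for all $u$ of length at most $k$ \cite{RS}.

On two letters, $M$-equivalence coincides with $\sim_2$. By a theorem of Foss\'e and Richomme \cite{FR}, two binary words are equivalent if and only if they are connected by the switches
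\begin{equation}\label{eq:switch}
X\,ab\,Y\,ba\,Z\;\longleftrightarrow\;X\,ba\,Y\,ab\,Z .
\end{equation}
We ask when a description of this kind exists. A \emph{rule} consists of two words $L$ and $R$ in letters and variables, together with an arbitrary set of allowed substitutions $\varphi$ of words for the variables. It rewrites $\varphi(L)$ into $\varphi(R)$. Variables may be repeated and may occur reversed. We require only that every variable of $R$ occurs in $L$. A set of rules \emph{generates} a relation $\sim$ if $w\sim w'$ holds exactly when $w$ can be rewritten into $w'$ in finitely many steps.

To measure how large the steps must be, call the operation of cutting a word into at most $j$ factors and permuting them a \emph{$j$-move}. The \emph{complexity} $\mu(n)$ of $\sim$ is the least $j$ such that any two equivalent words of length at most $n$ are connected by $j$-moves inside their class.

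Characterizing $M$-equivalence is known as the injectivity problem, and it has been the main problem on Parikh matrices since they were introduced; see \cite{Te}. The direct analogue of \eqref{eq:switch} on three letters \cite{AAP} is incomplete \cite{Se}, and so is the larger system of Atanasiu \cite{At,TA}. Salomaa \cite{Sa} characterized the ternary case by steps that leave the class, with a counter that records the error; see also \cite{HCH}. Teh \cite{Te} showed that finitely many replacements of one fixed factor by another never suffice. That obstruction is already present on two letters, so it does not apply to rules with variables. For $k$-abelian equivalence, which counts factors instead of subsequences, a single switching rule is enough \cite{KPRW}. Lejeune, Rigo and Rosenfeld \cite[Section 6]{LRR} asked whether \eqref{eq:switch} generalizes to $\sim_2$ on larger alphabets, or to $\sim_k$ for $k\ge3$. We decide the existence of a finite system in every case.

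\begin{thm}\label{thm:main}
Let $s\ge2$ and $k\ge1$.
\begin{enumerate}
\item $M$-equivalence is generated by finitely many rules if and only if $s=2$.
\item The relation $\sim_k$ is generated by finitely many rules if and only if $k=1$ or $k=s=2$.
\end{enumerate}
In all the remaining cases $\mu(n)=\Omega(\log\log n)$.
\end{thm}

Thus the known finite descriptions are the only ones, whatever side conditions are allowed. For instance, we will find $2$-binomial classes with exactly two words, of which one has five runs and the other has arbitrarily many. Here a \emph{run} is a maximal block of equal letters.

Section 2 reduces Theorem \ref{thm:main} to the construction of suitable classes, and Section 3 constructs them. In Section 4 we extend the theorem to strong $M$-equivalence and prove the upper bound $\mu(n)=O(\log n)$ for Parikh matrices over every alphabet. In Section 5 we show that deciding whether a matrix is a Parikh matrix is NP-complete for each $s\ge3$.

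\section{From Words to Partitions}

In this section we isolate the obstruction to finite generation and express the relevant subword counts through partitions. Every relation that we consider preserves the Parikh vector.

\begin{defn}
Write $w=g_0bg_1b\cdots bg_B$ with $B=|w|_b$. The possibly empty words $g_0,\ldots,g_B$ are the \emph{gaps} of $w$. An equivalence class is \emph{$m$-split} if it is a disjoint union of nonempty sets $K_1$ and $K_2$ with the following property: for all $w\in K_1$ and $w'\in K_2$, at least $m$ gaps of $w'$ have a length that no gap of $w$ has.
\end{defn}

The function $\mu$ is a counterpart of the Markov complexity of contingency tables \cite{SS,HS}. As in that setting, lower bounds come from steps that no generating set can avoid.

\begin{lemma}\label{lem:split}
If $\sim$ has an $m$-split class of words of length $n$, then $\mu(n)\ge m-1$. If it has $m$-split classes for arbitrarily large $m$, then it is not generated by finitely many rules.
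\end{lemma}

\begin{proof}
A chain from $K_1$ to $K_2$ inside the class contains a step from some $w\in K_1$ to some $w'\in K_2$. Suppose that $w'$ is a product of $j$ pieces, each a factor of $w$ or of its reversal. If $g$ is a gap of $w'$ and the surrounding factor $bgb$ lies in one piece, then $w$ has a gap of length $|g|$. This applies to all gaps except the first, the last, and at most one for each of the $j-1$ cuts. Hence $m\le j+1$.

A $j$-move is a step of this form. So is an application of a rule whose right side has length $j$, because every letter of $w'$ occurs in $w$. Both claims follow.
\end{proof}

For a word on $\{a,b,c\}$, let $p_i$ and $q_i$ be the numbers of $a$'s and of $c$'s after the $i$th $b$. Then $p$ and $q$ are partitions, that is, nonincreasing sequences in $\nn=\{0,1,\ldots\}$, and we pad them with zeros as needed. For $i\ge1$ the gap $g_i$ contains $p_i-p_{i+1}$ letters $a$ and $q_i-q_{i+1}$ letters $c$. The pairs that arise from words with Parikh vector $(A,B,C)$ are exactly those with at most $B$ parts, $p_1\le A$ and $q_1\le C$. We write
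$$|p|=\sum p_i,\qquad \nu(p)=\sum(i-1)p_i,\qquad \ip pq=\sum p_iq_i .$$

\begin{ex}
The words $abbcbacb$ and $bacbabbc$ are $M$-equivalent \cite{Te}. The first has $p=(1,1,1)$ and $q=(2,2,1)$, and the second has $p=(2,1)$ and $q=(2,1,1,1)$. In both cases $(|p|,|q|,\ip pq)=(3,5,5)$.
\end{ex}

\begin{lemma}\label{lem:dict}
Consider words with a fixed Parikh vector $(A,B,C)$.
\begin{enumerate}
\item Two words are $M$-equivalent if and only if they have the same $|p|$, $|q|$ and $\ip pq$.
\item If $C=0$, two words are $3$-binomially equivalent if and only if they have the same $|p|$, $\nu(p)$ and $\ip pp$.
\item Two $4$-binomially equivalent words have the same $|p|$ and the same $\sum_i\sum_{j=1}^{p_i}ij$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from $|w|_{ab}=AB-|p|$, $|w|_{bc}=|q|$ and $|w|_{abc}=A|q|-\ip pq$. For the second, we have
$$|w|_{ba}=|p|,\qquad |w|_{bba}=\nu(p),\qquad |w|_{baa}=\sum\binom{p_i}2 .$$
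These numbers determine $|w|_{ab}$ and the remaining nonconstant counts
\begin{align*}
|w|_{aba}&=\sum(A-p_i)p_i,& |w|_{aab}&=\sum\binom{A-p_i}2,\\
|w|_{bab}&=\sum(B+1-2i)p_i,& |w|_{abb}&=\sum(B-i)(A-p_i).
\end{align*}
The double sum in the third claim equals $|w|_{bbaa}+|w|_{bba}+|w|_{baa}+|w|_{ba}$.
\end{proof}

\section{Proof of the Classification Theorem}

We construct split classes in four cases: $M$-equivalence on three letters, $\sim_3$ on two letters, $\sim_k$ on two letters for $k\ge4$, and $\sim_2$ on three letters. In the first two cases we place very large parts in front of a small partition. The large parts then act as weights in a single equation. The next lemma, a variant of the classical aggregation of linear Diophantine equations, separates that equation into two. We write $|\bfx|$ for the $1$-norm.

\begin{lemma}\label{lem:weights}
Let $\bfu\in\zz_{>0}^d$, $\bfr\in\zz^d$ and $U,E\in\zz$. Let $R$ be the largest absolute value of any of these entries, and put
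$$\lambda=300R^2,\qquad \bfh=\lambda\bfu+\bfr ,$$
so that every $h_i\ge\lambda/2$. Suppose that $\bfx\in\nn^d$ and $f\in\zz$ satisfy $|f|\le3|\bfx|^2$ and $\bfh\cdot\bfx+f\ge\frac12\bfh\cdot\bfx$. Then
$$\bfh\cdot\bfx+f=\lambda U+E\quad\Longleftrightarrow\quad \bfu\cdot\bfx=U\ \text{ and }\ \bfr\cdot\bfx+f=E .$$
\end{lemma}

\begin{proof}
The implication from right to left is immediate. The left side gives $\lambda|\bfx|/4\le2\lambda R$, so $|\bfx|\le8R$. Therefore
$$\lambda\,|\bfu\cdot\bfx-U|=|E-\bfr\cdot\bfx-f|\le R+8R^2+192R^2<\lambda ,$$
and both sides of the equality vanish.
\end{proof}

Whenever we specify $\bfu,\bfr,U,E$ below, the symbols $R,\lambda,\bfh$ have the meaning given in this lemma.

\begin{thm}\label{thm:parikh}
For each $m\ge2$ there is an $m$-split $M$-equivalence class of ternary words of length $\exp(O(5^m))$.
\end{thm}

\begin{proof}
Any pair of partitions with $|P|=h_2$ and $|Q|=h_1$ can be written as
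$$P=(h_2-x',\,p'),\qquad Q=(h_1-y',\,q'),\qquad x'=|p'|,\quad y'=|q'| .$$
We call $(P,Q)$ the \emph{extension} of $(p',q')$. With $f(p',q')=-x'y'-\ip{p'}{q'}$ we have
\begin{equation}\label{eq:ext}
h_1h_2-\ip PQ=h_1x'+h_2y'+f(p',q').
\end{equation}
Here $|f|\le2x'y'$. Since $\ip PQ\le P_1|Q|$ and $\ip PQ\le Q_1|P|$, the left side is at least $\max(h_1x',h_2y')$. So Lemma \ref{lem:weights} applies to \eqref{eq:ext}.

Call a pair $(p,q)$ \emph{rigid} if no other pair of partitions has the same $|p|$, $|q|$ and $\ip pq$. We first build a rigid pair in which both partitions have $m$ strictly decreasing positive parts. Start from $p=q=(1)$. Given a rigid pair with sizes $x=|p|$ and $y=|q|$, take
$$\bfu=(x+y+1,\;x+y+2),\quad \bfr=0,\quad U=\bfu\cdot(x,y),\quad E=f(p,q).$$
The entries of $\bfu$ are coprime and exceed $x$ and $y$, so $(x,y)$ is the only solution of $\bfu\cdot\bfx=U$ in $\nn^2$. By Lemma \ref{lem:weights}, a pair with the same three invariants as the extension of $(p,q)$ is the extension of a pair with the same three invariants as $(p,q)$. Hence the extension is rigid. Its parts are strictly decreasing because $h_i>2(x+y)$, and its sizes are $O((x+y)^5)$. After $m-1$ steps we have the desired pair $(p,q)$, with sizes $3\le x,y\le\exp(O(5^m))$.

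Now put $t=x(y-1)+1$. The pair $p^*=(x+t)$, $q^*=(1)$ is also rigid. We choose one more extension so that the two pairs fall into the same class. Let $e=f(p,q)-f(p^*,q^*)$ and
$$\bfu=(y-1,\,t),\quad \bfr=(e,\,ex),\quad U=\bfu\cdot(x,y),\quad E=\bfr\cdot(x,y)+f(p,q).$$
The integer solutions of $\bfu\cdot\bfx=U$ are $(x+jt,\,y-j(y-1))$ for $j\in\zz$. The only nonnegative ones are $(x,y)$ and $(x+t,1)$. By the choice of $e$, we also have $E=\bfr\cdot(x+t,1)+f(p^*,q^*)$. Since $R\ge U\ge x+t\ge x+y$, the extensions of both pairs are partitions. By Lemma \ref{lem:weights} and rigidity, they are the only pairs with
$$|P|=h_2,\qquad |Q|=h_1,\qquad \ip PQ=h_1h_2-\lambda U-E .$$

Among the words with Parikh vector $(2h_2,m+1,3h_1)$, let $K_1$ consist of those that give the extension of $(p^*,q^*)$, and $K_2$ of those that give the extension of $(p,q)$. By Lemma \ref{lem:dict}, $K_1\cup K_2$ is a class. A word in $K_1$ has only three nonempty gaps, and each is longer than $x+y$. In a word of $K_2$, the $m$ gaps $g_2,\ldots,g_{m+1}$ have lengths between $1$ and $x+y$. So the class is $m$-split, and its length is polynomial in $x+y$.
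\end{proof}

For $\sim_3$ the rigid object is a staircase, which makes the class much shorter.

\begin{thm}\label{thm:three}
For each $m\ge4$ there is an $m$-split $3$-binomial class consisting of two binary words of length $O(m^{21})$.
\end{thm}

\begin{proof}
Let $p=(m,m-1,\ldots,1)$, $x=|p|$ and $y=\nu(p)=(m^3-m)/6\ge x$. If a partition $p'$ has the same three invariants as $p$ in Lemma \ref{lem:dict}(2), then
$$\ip p{p'}\ge\sum_i(m+1-i)p'_i=mx-y=\ip pp=\ip{p'}{p'},$$
so $p'=p$. The partition $p^*=(x+y+1)$ is also determined by its invariants, because $\nu(p^*)=0$.

For a partition $p'$ with $x'=|p'|$ and $y'=\nu(p')$, define the integer
$$f(p')=\tfrac12\left((x'+y')^2+(2x'+y')^2+\ip{p'}{p'}\right).$$
It satisfies $0\le f(p')\le3(x'+y')^2$. Let $e=f(p)-f(p^*)$ and
$$\bfu=(y,\,y+1),\quad \bfr=(e,e),\quad U=\bfu\cdot(x,y),\quad E=e(x+y)+f(p).$$
The only solutions of $\bfu\cdot\bfx=U$ in $\nn^2$ are $(x,y)$ and $(x+y+1,0)$. Moreover $E=e(x+y+1)+f(p^*)$.

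Put $\alpha=h_2+\lambda=h_1+2\lambda$. Every partition with $|P|=\alpha+\lambda$ and $\nu(P)=\lambda$ has the form $P=(\alpha+x'+y',\ \lambda-2x'-y',\ p')$, and then
$$\tfrac12\left(\ip PP-\alpha^2-\lambda^2\right)=h_1x'+h_2y'+f(p').$$
By Lemma \ref{lem:weights}, this equals $\lambda U+E$ exactly for $p'=p$ and $p'=p^*$. Both choices give partitions $P$. The two corresponding words with Parikh vector $(2\alpha,m+2)$ therefore form a class. The word from $p$ has $m$ gaps of length one, and the word from $p^*$ has none. Finally $R=O(m^9)$, so $\alpha=O(m^{21})$.
\end{proof}

For $k\ge4$ we do not match the counts one at a time. We use a weight function to confine a union of classes, as in Chow's uniqueness argument for threshold functions \cite{Ch}, and then apply the pigeonhole principle.

\begin{thm}\label{thm:four}
Fix $k\ge4$. For all large $m$ there is an $m$-split $k$-binomial class of binary words of length $\exp(O(m\log^2m))$.
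\end{thm}

\begin{proof}
Let $r=\lceil2\log_2m\rceil$. Consider the nonzero multilinear polynomials in $r$ variables that have at most $m+2$ terms, all with coefficient $\pm1$. There are at most $J=(2^{r+1}+1)^{m+2}$ of them. Their product has degree at most $J$ in each variable, so it is nonzero at some point whose coordinates are among the first $J+1$ odd primes. The coordinates are distinct, since the differences of two variables are among the factors. Their product $N$ is odd, has $2^r\ge m^2$ divisors, and satisfies $\log N=O(r^2m)$. By construction, no nonempty signed sum of at most $m+2$ distinct divisors of $N$ vanishes.

Let $H$ be the product of $N$ and a prime between $N^2$ and $2N^2$. An integer $1\le i\le N$ divides $H$ exactly when it divides $N$. For a set $D$ of divisors of $N$, let $w_D$ be the word with Parikh vector $(H,N)$ and
$$p_i=\#\{j\ge1: ij<H\}+\begin{cases}1&i\in D,\\0&i\notin D,\end{cases}\qquad 1\le i\le N .$$
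Note that $H/i-1\le p_i\le H/i$, so $p$ is a partition with $p_1\le H$.

Among all words with this Parikh vector, the $w_D$ are precisely the minimizers of $\sum_i\sum_{j=1}^{p_i}(ij-H)$, because they use every negative term and no positive one. By Lemma \ref{lem:dict}(3), they form a union of $k$-binomial classes. There are at least $2^{m^2}$ words $w_D$. Their length is $n=H+N=\exp(O(m\log^2m))$, and the number of classes of that length is at most $(n^k+1)^{2^{k+1}}$. So for large $m$ some $w_D$ is not alone in its class.

Let $w_{D'}\ne w_D$ belong to that class. Comparing $|p|$ shows that $D$ and $D'$ have the same sum, so $|D\triangle D'|>m+2$. In both words $|g_0|\le1$, and for $1\le i<N$ the length $|g_i|$ is within $1$ of $H/(i(i+1))$. Since $H>N^3$, these $N-1$ numbers exceed $N$ and differ pairwise by more than $2$. Hence, for $1\le i<N$, the $i$th gap of $w_{D'}$ can agree in length only with the $i$th or the last gap of $w_D$. The second alternative holds for at most one $i$. The first fails if $i\in D\triangle D'$, because then $i+1$ is even and lies in neither set. So the class is $m$-split with $K_1=\{w_D\}$.
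\end{proof}

\begin{thm}\label{thm:two}
For each $m\ge2$ there is an $m$-split $2$-binomial class consisting of two ternary words of length $\exp(O(3^m))$. One word has $5$ runs and the other has $3m+4$.
\end{thm}

The proof needs a supply of words that are optimal in the following sense. Say that $w'$ \emph{dominates} $w$ if they have the same Parikh vector and $|w'|_u\ge|w|_u$ for $u=ab,bc,ca$. Equivalently, $|w'|_u\le|w|_u$ for $u=ba,cb,ac$. A word is \emph{extremal} if no other word dominates it. Words with cyclically ordered and rapidly growing runs were used in \cite{LRR} to produce classes with one element. We need the stronger property of extremality.

\begin{lemma}\label{lem:extremal}
Suppose that the runs of $w$ follow the cyclic order $a,b,c,a,\ldots$, starting anywhere. Suppose also that each run other than the first and the last has length at least $(\ell+1)^3$, where $\ell$ is the total length of the runs before it. Then $w$ is extremal.
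\end{lemma}

\begin{proof}
We use induction on the number of runs. The claim is clear for at most two runs. Otherwise rotate the letters so that $w=ua^Tb^Y$, where $u$ ends in $c$. Put $\beta=|u|_b$, $\gamma=|u|_c$ and $A=|w|_a$. The hypothesis gives $|u|_{cb}<\gamma$ and $A>(\beta+1)|u|_{ac}$.

Let $w'$ dominate $w$, and write $w'=u'g$, where $u'$ ends with the last $c$. Put $\beta'=|u'|_b$. Then
$$\beta'\gamma\ge|w'|_{bc}\ge\beta\gamma-|u|_{cb}>(\beta-1)\gamma ,$$
so $\beta'\ge\beta$. Next, $|u'|_a\le|w'|_{ac}\le|u|_{ac}$, and therefore
$$\beta'(A-|u|_{ac})\le|w'|_{ba}\le|w|_{ba}\le\beta A .$$
This forces $\beta'=\beta$. The word $u'a^{|g|_a}$ has the same counts of $bc$ and $ca$ as $w'$, and its count of $ba$ is $|w'|_{ba}-|g|_{ba}$. So it dominates $ua^T$, and by induction the two words are equal. It follows that $u'=u$ and $|g|_{ba}=0$, that is, $w'=w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
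Let $\theta$ be the operation that reverses a word and exchanges $a$ and $b$. It preserves the count of $ba$ and exchanges the counts of $bc$ and $ca$. Given two words $u_1,u_2$ that end in $c$, put
$$X_i=|u_i|_c,\quad z_i=|u_i|_b,\quad e_i=|u_i|_{ac},\quad D_i=|u_i|_{bc},$$
let $A_1=e_1+D_2$ and $A_2=e_2+D_1$, and define
$$W_1=u_1\,a^{A_1-|u_1|_a}\,b^{A_2-z_1}\,c^{X_2-1},\qquad
W_2=u_2\,a^{A_2-|u_2|_a}\,b^{A_1-z_2}\,c^{X_1-1}.$$
The exponents will be positive for our choices. Both $W_1$ and $\theta W_2$ have Parikh vector $(A_1,A_2,X_1+X_2-1)$, and both satisfy
\begin{equation}\label{eq:counts}
|w|_{ca}=X_1A_1-e_1,\qquad |w|_{bc}=X_2A_2-e_2 .
\end{equation}
Hence $W_1\sim_2\theta W_2$ as soon as their counts of $ba$ agree, that is, when
\begin{equation}\label{eq:tie}
z_1A_1-|u_1|_{ab}=z_2A_2-|u_2|_{ab}.
\end{equation}

\emph{Choice of $u_1$ and $u_2$.} Let $v$ have $3m$ runs in the order $c,a,b,\ldots,c,a,b$. Give the first run length one, and give each later run the length $(\ell+1)^3$, where $\ell$ is the length before it. Put $\alpha=|v|_a$. The positive numbers $\alpha$ and $|v|_{bc}$ do not depend on the last run. Lengthen that run as little as possible so that $z_1=|v|_b\equiv1\pmod{\alpha|v|_{bc}}$. Then $|v|=\exp(O(3^m))$. By the Chinese remainder theorem there is $z_2$ with
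$$z_2\equiv1\pmod\alpha,\qquad z_2|v|_{bc}+|v|_{ab}\equiv0\pmod{z_1},\qquad 2\alpha<z_2\le2\alpha+\alpha z_1 .$$
Take $u_1=vc^j$ and $u_2=b^{z_2}c^{X_2}$. Equation \eqref{eq:tie} becomes
$$z_1\bigl(z_2X_2-(z_2-\alpha)j\bigr)=z_2|v|_{bc}+|v|_{ab}-z_1|v|_{ac}.$$
The right side is divisible by $z_1$, and $\gcd(z_2,z_2-\alpha)=1$. So there is an integer solution $X_2$ for every $j$ in one residue class modulo $z_2$.

In the rest of the proof, all implied constants are bounded by fixed powers of $|v|$. We take the least $j$ in this residue class that exceeds a sufficiently high fixed power of $|v|$. For $i=1,2$ we then have
\begin{equation}\label{eq:sizes}
z_i=O(1),\qquad D_i=z_iX_i+O(1),\qquad j/3\le X_i,D_i,A_i\le O(j).
\end{equation}
Moreover $u_ia^Y$ is extremal for every $Y\ge1$. For $i=1$ this is Lemma \ref{lem:extremal}. For $i=2$ it holds because the counts of $bc$ and $ca$ are as large as possible.

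\emph{The class has no third word.} Let $w\sim_2W_1$, and put $Z=|w|_{ba}\le z_1A_1$. Let $\sigma_l$ be the number of $a$'s after the $l$th $c$ of $w$, and $\tau_l$ the number of $b$'s before it. Then $\sigma_l\tau_l\le Z$. Write $\sigma=\sigma_{X_1}$ and $\tau=\tau_{X_1}$. We show that $\tau\le\sigma$ implies $w=W_1$. The argument uses only properties shared by the indices $1$ and $2$. If $\sigma<\tau$, it therefore applies to $\theta w$ at its $X_2$th $c$ and gives $\theta w=W_2$.

So assume $\tau\le\sigma$. Then $\tau\le\sqrt Z=O(\sqrt j)$. Consider the nonnegative sums
$$T=\sum_{l\le X_1}\tau_l,\quad U=\sum_{l\le X_1}(A_1-\sigma_l),\quad S=\sum_{l>X_1}\sigma_l,\quad V=\sum_{l>X_1}(A_2-\tau_l).$$
By \eqref{eq:counts} we have $U=e_1+S$ and $T=D_1+V$. We also have
\begin{equation}\label{eq:two}
A_2S\le\sum_{l>X_1}\sigma_l\tau_l+A_1V,\qquad A_1T\le\sum_{l\le X_1}\sigma_l\tau_l+\tau U .
\end{equation}
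With \eqref{eq:sizes}, the first inequality gives $S=O(j+V)$, and hence $U=O(j+V)$. The second gives
$$V=T-D_1\le z_1X_1-D_1+\tau U/A_1=O(\sqrt j)+O(V/\sqrt j).$$
Thus $V=O(\sqrt j)$, $U=O(j)$ and $T=z_1X_1+O(\sqrt j)$.

For $l\le X_1$, group the occurrences of $ba$ by the position of the $b$ relative to the $c$'s numbered $l$, $X_1$ and $X_1+1$. This shows that
$$z_1A_1\ge Z\ge\tau_l\sigma_l+(\tau-\tau_l)\sigma+(\tau_{X_1+1}-\tau)\sigma_{X_1+1}.$$
Average over $l\le X_1$. By \eqref{eq:two}, the average of $\tau_l\sigma_l$ is at least $z_1A_1-O(\sqrt j)$. Therefore
$$(\tau-T/X_1)\,\sigma+(\tau_{X_1+1}-\tau)\,\sigma_{X_1+1}=O(\sqrt j),$$
and both terms are nonnegative. Since $\tau_{X_1+1}-\tau\ge A_2-V-\tau\ge j/4$, we get $\sigma_{X_1+1}=0$. Hence $S=0$, $U=e_1$ and $\sigma\ge A_1-e_1=D_2\ge j/3$. The first term now gives $\tau=z_1+O(1/\sqrt j)$, so $\tau=z_1$.

Write $w=u'g$, where $u'$ ends with the $X_1$th $c$. The word $u'a^\sigma$ has Parikh vector $(A_1,z_1,X_1)$. Its counts of $ac$, $bc$ and $ba$ are $e_1$, $D_1+V$ and $Z-|g|_{ba}$. So it dominates the extremal word $u_1a^{A_1-|u_1|_a}$. We conclude that $u'=u_1$, $V=0$ and $|g|_{ba}=0$. Together with $S=0$, this says that $g\in a^*b^*c^*$, and so $w=W_1$.

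The class is therefore $\{\theta W_2,W_1\}$, where
$$\theta W_2=c^{X_1-1}a^{A_1-z_2}b^{A_2}c^{X_2}a^{z_2}.$$
The two nonempty gaps of this word are longer than $v$, while $W_1$ has $m$ nonempty gaps inside $v$. So the class is $m$-split, and its length is polynomial in $|v|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Transpositions of adjacent letters generate $\sim_1$. On two letters, the switches \eqref{eq:switch} generate $M$-equivalence and $\sim_2$ \cite{FR}. The class of a word does not change when further letters are appended to the alphabet. So Theorems \ref{thm:parikh}, \ref{thm:three}, \ref{thm:four} and \ref{thm:two} provide $m$-split classes of length $\exp(O(5^m))$, for all large $m$, in every other case. Since $\mu$ is nondecreasing, Lemma \ref{lem:split} completes the proof.
\end{proof}

The same constructions give the stronger bounds $\mu(n)=\Omega(n^{1/21})$ for $\sim_3$, and $\mu(n)=\Omega(\log n/(\log\log n)^2)$ for $\sim_k$ with $k\ge4$.

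\section{Extensions and an Upper Bound}

Two words are \emph{strongly $M$-equivalent} if they are $M$-equivalent for every ordering of the alphabet. Equivalently, they contain each word without repeated letters equally often. Poovanandran and Teh \cite{PT} studied rules for this relation and left its characterization open on three letters. The class of Theorem \ref{thm:parikh} has enough room to cover this relation too.

\begin{cor}
Strong $M$-equivalence is generated by finitely many rules if and only if $s=2$. For $s\ge3$ it has $\mu(n)=\Omega(\log\log n)$.
\end{cor}

\begin{proof}
For $s=2$ the relation is $M$-equivalence. For $s\ge3$ we use the notation from the end of the proof of Theorem \ref{thm:parikh}. It suffices to find strongly equivalent words in $K_1$ and $K_2$, because their strong class is then $m$-split.

In each $K_i$, start from the word whose gaps all lie in $c^*a^*$. Replacing a factor $ca$ by $ac$ in the gap $g_l$ keeps the word in $K_i$, raises $|w|_{ac}$ by $1$, and raises $|w|_{bac}$ by $l$. Initially $|w|_{bac}\le|P|\,Q_2\le h_2R$. The gap $g_1$ has at least $h_2/2$ letters $a$ and $2R$ letters $c$, so by replacements in $g_1$ we can reach $|w|_{bac}=h_2R$. At this point $|w|_{ac}\le2h_2Q_1\le2h_1h_2$. The gap $g_0$ has at least $h_2$ letters $a$ and $2h_1$ letters $c$, so by replacements in $g_0$ we can reach $|w|_{ac}=2h_1h_2$.

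The two resulting words agree on $a,b,c,ab,bc,ac,abc,bac$, and hence also on $ba,cb,ca$. For distinct letters $x,y,z$ we have $|w|_x|w|_{yz}=|w|_{xyz}+|w|_{yxz}+|w|_{yzx}$. This identity determines the counts of $bca$, $acb$, $cab$ and $cba$ in turn.
\end{proof}

In the positive direction, moves of logarithmic size give a complete system for Parikh matrices over every alphabet. The proof uses the support reduction of Eisenbrand and Shmonin \cite{ES}.

\begin{thm}\label{thm:upper}
Fix $s$. For $M$-equivalence, strong $M$-equivalence and $\sim_2$, we have $\mu(n)=O(\log n)$, and every word of length $n$ is equivalent to a word with $O(\log n)$ runs.
\end{thm}

\begin{proof}
Each of these relations is defined by the counts $|w|_u$ for $u$ in a set $\mathcal U$ of words without repeated letters, where $\Sigma\subseteq\mathcal U$. Let $\rho=O(\log n)$ be the least integer with $2^\rho>(n^s+1)^{|\mathcal U|}$.

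Suppose that a letter $x$ has at least $\rho$ runs in a word $w$ of length at most $n$, and select $\rho$ of them. To each selected run attach the vector in $\nn^{\mathcal U}$ that counts the occurrences of each $u$ through one letter of the run. No $u$ contains $x$ twice, so this vector depends only on the position of the run among the letters other than $x$. Every subset of these vectors has its sum in $\{0,\ldots,n^s\}^{\mathcal U}$. Hence two different subsets have the same sum. Removing their intersection leaves disjoint sets $I$ and $J$, and the coordinate $u=x$ shows that $|I|=|J|\ge1$.

Let $t$ be the least length of a run in $I$. Match $I$ with $J$, and transfer a factor $x^t$ from each run in $I$ to its partner. This is a $(2\rho+1)$-move. It preserves the class and lowers the total number of runs. By repeating it, we reach a word with fewer than $s\rho$ runs.

Any two such words with the same Parikh vector differ by a $2s\rho$-move. Indeed, for each letter we take the common refinement of the two divisions of its occurrences into runs. So $\mu(n)\le2s\rho$.
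\end{proof}

For Parikh matrices, our bounds place $\mu(n)$ between $\log\log n$ and $\log n$ up to constants. We have not determined its exact order, and we expect the lower bound to be sharp on three letters.

\begin{conj}
For $M$-equivalence on three letters, $\mu(n)=\Theta(\log\log n)$.
\end{conj}

\section{Computational Complexity}

The companion of the injectivity problem is to describe which matrices are Parikh matrices. On two letters the only condition on the nonnegative entries is $|w|_{ab}\le|w|_a|w|_b$. On three letters there is no efficient criterion unless $\mathrm P=\mathrm{NP}$.

\begin{thm}
For each fixed $s\ge3$, it is NP-complete to decide whether an integer matrix, with entries written in binary, is a Parikh matrix. This remains true when the entry $|w|_b$ equals $3$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:upper}, a Parikh matrix comes from a word whose list of runs has size polynomial in the input. The matrix can be computed from this list in polynomial time, so the problem is in NP. For hardness it is enough to treat $s=3$, since the other letters can be required not to occur.

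Manders and Adleman \cite{MA} proved that it is NP-complete to decide, given $\alpha,\beta,\gamma\in\nn$ with $\beta\ge1$, whether $\xi^2\equiv\alpha\pmod\beta$ has a solution with $0\le\xi\le\gamma$. Let $\delta$ be the largest integer at most $\gamma^2$ that is congruent to $\alpha$ modulo $\beta$. If $\delta<0$, there is no solution. Otherwise the question is whether
\begin{equation}\label{eq:ma}
\xi^2+\beta\eta=\delta
\end{equation}
has a solution in $\nn^2$. Put $G=3\delta$ and
$$\bfu=(G+2,\,G+2,\,G+3,\,G+1),\quad \bfr=(2\beta,0,G,0),\quad U=G(G+2),\quad E=2\delta .$$
With $\lambda$ and $\bfh$ as in Lemma \ref{lem:weights}, let $A=h_3+h_4$ and $C=h_1+h_2$. We claim that
$$\begin{pmatrix}1&A&2A-h_4&h_2h_3+\lambda U+E\\0&1&3&C+h_2\\0&0&1&C\\0&0&0&1\end{pmatrix}$$
is a Parikh matrix if and only if \eqref{eq:ma} is solvable. The matrix is computable in polynomial time, so this will prove the theorem.

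Let $p^0=(A,h_4,0)$ and $q^0=(C,h_2,0)$. A word has the prescribed entries outside the upper right corner exactly when its Parikh vector is $(A,3,C)$ and its partitions are
$$p=(A-x_1,\ h_4+x_1-x_2,\ x_2),\qquad q=(C-x_3,\ h_2+x_3-x_4,\ x_4)$$
for some $\bfx\in\nn^4$. The corner entry is correct exactly when $F=\ip{p^0}{q^0}-\ip pq$ equals $\lambda U+E$. Expanding gives
$$F=\bfh\cdot\bfx+f,\qquad f=-x_1x_3-x_2x_4-(x_1-x_2)(x_3-x_4).$$
Since $\ip p{q^0}-\ip pq=x_3(p_1-p_2)+x_4(p_2-p_3)\ge0$, we have $F\ge h_1x_1+h_2x_2$. Symmetrically, $F\ge h_3x_3+h_4x_4$. So Lemma \ref{lem:weights} applies, and the corner entry is correct exactly when $\bfu\cdot\bfx=U$ and $\bfr\cdot\bfx+f=E$.

The first equation reads $(G+2)|\bfx|+x_3-x_4=G(G+2)$. It gives $(G+1)|\bfx|\le G(G+2)$, so $|\bfx|\le G$. Reducing modulo $G+2$ then shows that $x_3=x_4$ and $|\bfx|=G$. With $\xi=x_3$ we get $f=-\xi(G-2\xi)$, and the second equation becomes $\xi^2+\beta x_1=\delta$.

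Conversely, a solution of \eqref{eq:ma} gives the vector $\bfx=(\eta,\,G-\eta-2\xi,\,\xi,\,\xi)\in\nn^4$, which satisfies both equations. The associated $p$ and $q$ are partitions because every $h_i\ge2G$. They define a word with the required Parikh matrix.
\end{proof}

\end{document}
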